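\documentclass[10pt]{article}

\usepackage{algorithm,algpseudocode}
\usepackage{amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\title{Deterministic Parallel Batch-Dynamic Trees\\by Pipelining Sequential Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\myparagraph}[1]{\medskip{\noindent\bfseries\itshape{#1}.~}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}

\maketitle

\begin{abstract}
Anderson and Blelloch showed that a balanced Rake-Compress Tree of a bounded-degree forest on $n$ vertices can be maintained deterministically under batches of $k$ edge updates, in $O(k\log(1+n/k))$ work and $O(\log n\log^{(c)}k)$ span for any constant $c$. Their proof follows the effects of all $k$ updates as they spread through a tree contraction together.

We give a simpler proof in which updates never meet. The forest is taken apart and reassembled in $O(\log k)$ waves. Each wave performs at most one sequential update on each tree, and runs two levels behind the previous wave. Only a single update then has to be analyzed, and a short inequality about cuts does this. The work bound is unchanged, and the span improves to $O(\log n)$, which answers a question of Anderson and Blelloch.
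\end{abstract}

\section{Introduction}

A dynamic tree data structure, as introduced by Sleator and Tarjan~\cite{ST83}, answers queries about a forest whose edges come and go. Several such structures store a run of Miller and Reif's tree contraction~\cite{MR85} and repair it after each change. They include Frederickson's topology trees~\cite{Fre85} and the \emph{Rake-Compress Trees} (RC-Trees) of Acar et al.~\cite{ABHVW04}.

In the batch-dynamic setting, $k$ changes arrive together and are processed in parallel. Tseng et al.~\cite{TDB19} obtained $O(k\log(1+n/k))$ expected work for Euler-tour trees, and Acar et al.~\cite{AABDW20} did so for RC-Trees. Anderson and Blelloch~\cite{AB23} made the latter bound deterministic, with span $O(\log n\log^{(c)}k)$, where $\log^{(c)}$ is the $c$-fold logarithm. They asked whether deterministic $O(\log n)$ span is possible. Since then, Ikram et al.~\cite{IBAB25} have developed batch queries on RC-Trees, De Man et al.~\cite{DSGD26} have given batch updates for topology trees and UFO trees, and De Man and Dhulipala~\cite{DD26} have given batch link-cut trees with $O(\log n)$ span in the stricter binary-forking model. The last two works use randomization.

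\myparagraph{Our results}
We prove the main theorem of~\cite{AB23} with the factor $\log^{(c)}k$ removed.

\begin{theorem}\label{thm:main}
A balanced RC-Tree of a bounded-degree forest on $n$ vertices can be maintained deterministically, and without concurrent writes, so that any batch of $k$ edge insertions and deletions takes $O(k\log(1+n/k))$ work and $O(\log n)$ span in the worst case.
\end{theorem}

\noindent We maintain the same invariant as~\cite{AB23}, a maximal contraction, so the query algorithms for their RC-Trees apply unchanged.

\myparagraph{Overview}
The proof in~\cite{AB23} repairs each level for the whole batch at once. This requires a parallel maximal independent set at every level, a case analysis of how $O(k)$ affected components and their frontiers spread, and a three-phase scheme for keeping the affected vertices packed. We replace these with three observations.
\begin{enumerate}[leftmargin=*]
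\item One sequential update does constant work per level (Lemma~\ref{lem:star-cost}). Its changes lie in a growing union of clusters, and absorbing a cluster does not enlarge the cut around this union.
\item A batch can be split into $O(\log k)$ \emph{waves} of geometrically decreasing size, where the updates of a wave act on different trees. The waves are read off a preorder numbering (Lemma~\ref{lem:waves}).
\item An update works on two adjacent levels at a time, so the waves can be pipelined (Lemma~\ref{lem:pipeline}).
\end{enumerate}
The only results we use without proof are prefix sums and the Euler-tour technique on a static forest.

Several ingredients are borrowed. Maximal contraction, its $5/6$ shrinkage rate, and repair by extending the surviving independent set come from~\cite{AB23}. So does the idea of playing shrinkage against additive growth, which also appears in~\cite{AABDW20}. Constant work per level for a single update goes back to topology trees~\cite{Fre85}, for which~\cite{DSGD26} gives a full analysis. Our skeleton is an unpruned form of the compressed path tree of~\cite{ABT20}. Scheduling by powers of two in a traversal order is familiar from static tree algorithms~\cite{KD88,ADKP89,SV88}, and pipelined waves were used for 2-3 trees by Paul, Vishkin, and Wagener~\cite{PVW83}. Our contribution is the reduction from a batch to non-interacting updates, and the analysis of one update by cuts.

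\section{Preliminaries}

\subsection{Model of computation}

As in~\cite{AB23}, we measure work and span for fork-join programs in which one instruction can fork any number of threads. Concurrent reads are allowed. A prefix sum on $m$ numbers, and hence packing an array of length $m$, takes $O(m)$ work and $O(\log m)$ span.

Degrees are at most a constant $t\ge2$, and an adjacency list has $t$ slots. Each edge of a batch names its slot at both endpoints, so that the lists can be edited in parallel, which is also the first step of the algorithm in~\cite{AB23}. (If slots are not supplied, $t$ rounds of priority concurrent writes assign them.)

\subsection{Euler tours}

The following standard fact is the Euler-tour technique~\cite{TV85}, with optimal deterministic list contraction and ranking~\cite{CV88,AM91} used to open and number each tour.

\begin{fact}\label{fact:euler}
Given a bounded-degree forest on $m$ vertices and a vertex set $X$ that meets every tree, one can root each tree at a vertex of $X$ and compute preorder numbers and subtree sizes in $O(m)$ work and $O(\log m)$ span, deterministically and without concurrent writes.
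\end{fact}

\subsection{Tree contraction and RC-Trees}

A \emph{contraction} of a forest $F$ is a sequence of forests $F=F_0,F_1,\dots$ with vertex sets $V_0\supseteq V_1\supseteq\cdots$. The vertices of $V_i$ are \emph{alive at level $i$}. Round $i$ removes an independent set $I_i$ of vertices of degree at most two in $F_i$, and joins the two neighbors of each removed vertex of degree two. The edges of $F_i$ therefore stand for edge-disjoint paths of $F$. The contraction is \emph{maximal} if, for all $i$, every vertex of degree at most two in $F_i$ is in $I_i$ or adjacent to it.

A vertex $v\in I_i$ has \emph{level} $\ell(v)=i$. It forms the \emph{cluster} $C(v)$, which is the vertex set of its component in $F-V_{i+1}$, and it is the \emph{representative} of that cluster. Since $I_i$ is independent, $C(v)$ consists of $v$ and the components of $F-V_i$ adjacent to $v$, which are earlier clusters. At most two edges of $F$ leave $C(v)$. They end at the neighbors of $v$ in $F_i$, called the \emph{boundary vertices} of $C(v)$.

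In the \emph{RC-Tree}, the children of $C(v)$ are these earlier clusters and the edges of $F$ from $v$ to $V_i$. We identify a cluster with its representative when speaking of parents and ancestors. The boundary vertices of a cluster are among its ancestors. A cluster may carry an augmented value computed in constant time from its children.

\section{Algorithms}

\subsection{The data structure}

We store a maximal contraction in a table with one \emph{cell} for each vertex $v$ and level $i\le L$, where $L=\lfloor\log_{6/5}n\rfloor+1$. Section~\ref{sec:size} shows that these levels suffice and that only $O(n)$ cells are nonblank.

The cell holds the \emph{record} of $v$ at level $i$, which is blank if $v\notin V_i$. Otherwise the record has one entry for each edge $vu$ of $F$: the edge itself if $u\in V_i$, and the component of $F-V_i$ containing $u$ if not. A cluster is stored as a copy of its representative, boundary vertices and augmented value, so the record shows the neighbors of $v$ in $F_i$. If $v\in I_i$, the cell is also \emph{flagged} and holds $C(v)$, whose children are the entries of the record.

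The next level is determined locally. A flagged or blank cell is followed by a blank one. Any other record is copied upward, with each entry that leads to a flagged neighbor $u$ replaced by $C(u)$.

We also store the levels $\ell(v)$ and the parent pointers of the RC-Tree. These are refreshed only at the end of a batch. Initially the forest has no edges and every vertex has level $0$.

\subsection{Star updates}

A \emph{star update} either inserts or deletes a set of edges that share a vertex. It is carried out by one thread. The thread rewrites the level-$0$ records of the endpoints, calls this set of vertices $D_0$, and runs Algorithm~\ref{alg:step} for $i=0,1,\dots$ until $D_i$ is empty. We count the initial rewriting as part of step $0$.

\begin{algorithm}[ht]
\caption{Step $i$ of a star update. Flags and adjacency refer to the current cells of level $i$.}
\label{alg:step}
\begin{algorithmic}[1]
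\State Unflag every vertex of $D_i$
\For{each live unflagged vertex $v$ in or adjacent to $D_i$, one at a time}
\State If $v$ has degree at most two and no flagged neighbor, flag $v$ and form $C(v)$
\EndFor
\State Recompute the level-$(i+1)$ records of $D_i$ and of all vertices within distance two of it
\State Let $D_{i+1}$ be the set of vertices whose level-$(i+1)$ record changed
\end{algorithmic}
\end{algorithm}

\noindent A record has \emph{changed} if it differs from the one it overwrites, or if it lists a cluster formed by this update. The thread tracks the latter with one bit per entry of its changed records.

\begin{lemma}\label{lem:star-correct}
A star update turns a maximal contraction of the old forest into one of the new forest.
\end{lemma}

\begin{proof}
Suppose that before step $i$ the level-$i$ records are correct for the new forest and $D_i$ is the set of vertices whose record changed. Vertices that stay flagged have their old neighbors, so they are independent and have degree at most two. The loop preserves both properties, and it establishes maximality in and next to $D_i$. Any other vertex has its old neighbors, and neither it nor they lost a flag, so maximality still holds there. Cells of level $i$ were altered only within distance one of $D_i$. Hence every level-$(i+1)$ record that needs recomputing is recomputed.
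\end{proof}

\subsection{Batch updates}

Let a batch of $k\le 2n$ updates turn $F$ into $F'$, and put $r=\lceil\log_{6/5}(1+n/k)\rceil$.

\myparagraph{The skeleton}
A tree of $F$ is \emph{touched} if it contains an endpoint of an updated edge. The \emph{terminals} are these endpoints, together with the vertices of level at least $r$ in touched trees. The latter are included so that removing the terminals leaves only small pieces.

Let $Y$ consist of the terminals and their ancestors in the RC-Tree. Removing $Y$ from the touched trees leaves clusters whose boundary vertices are in $Y$. Replace each such cluster by an edge if it has two boundary vertices, and delete it otherwise. This gives a forest $K$ on $Y$, the \emph{skeleton} of $F$. Applying the batch to $K$ gives the skeleton $K'$ of $F'$. A path in $F$ or $F'$ between vertices of $Y$ visits all vertices of the corresponding skeleton path. Every tree of $K$ or $K'$ contains an endpoint.

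\myparagraph{Waves}
The following is done for $K$ and, separately, for $K'$. Root each tree at a terminal. Go through the terminals in preorder and give each of them the next \emph{two} positive integers. The numbers in the subtree of a vertex $v$ form an interval. It splits into consecutive \emph{parts}: one for each of $v$'s own numbers, if it has any, and one for each child's subtree.

Let $Z$ be the set of vertices with at least two nonempty parts. It contains all terminals. The \emph{rank} of $v\in Z$ is the largest $j$ such that two parts of $v$ contain multiples of $2^j$. The interval of $v$ then contains a multiple of $2^{j+1}$, and all such multiples lie in one part, the \emph{main part}. Choose a multiple of $2^j$ in another part as the \emph{label} $\lambda(v)$. It is an odd multiple of $2^j$. Put $v$ in \emph{wave} $2j$ if its label is to the left of its main part, and in wave $2j+1$ if it is to the right.

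\begin{lemma}\label{lem:waves}
The set $Z$ is the same for $K$ and $K'$. In each skeleton the labels are distinct, and a path between two vertices of the same wave contains a vertex of a higher wave.
\end{lemma}

\begin{proof}
The roots are terminals, so a nonterminal is in $Z$ exactly when at least three of its branches contain a terminal. The path to a nearest terminal in a branch uses no updated edge, so this condition is the same in $K$ and $K'$.

A label determines the rank, so consider distinct $u,v$ of the same rank $j$. If neither is an ancestor of the other, their intervals are disjoint and their labels differ. Their lowest common ancestor, if they have one, has two parts containing multiples of $2^{j+1}$, so its rank exceeds $j$.

Otherwise let $u$ be a descendant of $v$. The interval of $u$ contains a multiple of $2^{j+1}$, so it lies in the main part of $v$, and again the labels differ. Suppose both vertices are in wave $2j$; wave $2j+1$ is symmetric. Then $\lambda(v)<\lambda(u)$, and some multiple $y$ of $2^{j+1}$ lies between the two labels. This $y$ is in the interval of $v$. It is not in the interval of $u$, because it is to the left of $u$'s main part. The lowest ancestor of $u$ whose interval contains $y$ is therefore on the path from $u$ to $v$, and it has two parts containing multiples of $2^{j+1}$. Its rank exceeds $j$.
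\end{proof}

\myparagraph{The algorithm}
Let $G_w$ be $F$ without the edges incident to vertices of wave $w$ or higher. Define $G'_w$ in the same way from $F'$ and the waves of $K'$. For large $w$ these forests are $F$ and $F'$. Moreover $G_0=G'_0$, since every updated edge has its endpoints in $Z$. We update the table along the sequence
\[
F\to\cdots\to G_2\to G_1\to G_0=G'_0\to G'_1\to G'_2\to\cdots\to F'.
\]
By Lemma~\ref{lem:waves}, each tree of $G_{w+1}$ contains at most one vertex of wave $w$. So $G_{w+1}\to G_w$ consists of star deletions on different trees, one at each vertex of that wave. Likewise $G'_w\to G'_{w+1}$ consists of star insertions that build different trees.

Each half of the sequence is run as a \emph{pipeline}: the updates of the $q$th wave to be executed perform their step $i$ at time $2q+i$. Algorithm~\ref{alg:batch} summarizes the procedure.

\begin{algorithm}[ht]
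\caption{Batch update}
\label{alg:batch}
\begin{algorithmic}[1]
\State Build $K$ and $K'$, and compute their waves and the edges of each star
\State Pipeline the star deletions, from the highest wave of $K$ to the lowest
\State Pipeline the star insertions, from the lowest wave of $K'$ to the highest
\State Refresh the levels and parent pointers
\end{algorithmic}
\end{algorithm}

\noindent For the last line, each star update signs the cells in which it forms a cluster, and logs them. At the end it rereads its log. For each cell $(v,i)$ that is still flagged and still bears its signature, it sets $\ell(v)=i$ and makes $v$ the parent of the entries of the record.

\myparagraph{Correctness}
It suffices to compare the pipeline with a sequential execution.

\begin{lemma}\label{lem:pipeline}
The last three lines of Algorithm~\ref{alg:batch} produce a maximal contraction of $F'$ and its RC-Tree, without concurrent writes.
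\end{lemma}

\begin{proof}
Run one after another, the star updates give a maximal contraction of $F'$ by Lemma~\ref{lem:star-correct}. In that execution, step $i$ of an update accesses only cells of its own tree at levels $i$ and $i+1$. So two updates of one wave share no cell. Step $i$ of the $q$th wave can share a cell with step $i'$ of a later wave $q'$ only if $i'\ge i-1$, and then $2q'+i'>2q+i$. The pipeline thus runs any two steps that share a cell at different times and in their sequential order, so it computes the same table.

A final cluster formed during the batch is refreshed by exactly one update, and each child has only one parent. Every other final cluster has its old level and children.
\end{proof}

\section{Analysis}

Write $\partial A$ for the number of edges leaving a vertex set $A$.

\subsection{Round and tree-size bounds}\label{sec:size}

\begin{lemma}\label{lem:shrink}
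Consider a maximal contraction of $F$ and a set $W$ with $\partial W\le b$ in $F$. If $a$ vertices of $W$ are alive at level $i$, then at most $5a/6+b/3$ are alive at level $i+1$.
\end{lemma}

\begin{proof}
Let $A=W\cap V_i$. At most $b$ edges of $F_i$ leave $A$, since they stand for edge-disjoint paths that leave $W$. At least half the vertices of the forest $F_i[A]$ have degree at most two in it. So at least $a/2-b$ vertices of $A$ have degree at most two in $F_i$ and no neighbor outside $A$. Each of them is in or adjacent to $I_i\cap A$, and a member of $I_i$ accounts for at most three. Hence $|I_i\cap A|\ge a/6-b/3$.
\end{proof}

\noindent Taking $b=0$, a tree or forest on $m$ vertices has at most $(5/6)^im$ vertices alive at level $i$. Its RC-Tree therefore has height $O(\log m)$, which is the balance that Theorem~\ref{thm:main} requires. In particular $V_L$ is empty, and
\begin{equation}\label{eq:top}
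|V_{r+j}|\le(5/6)^jk\qquad\text{for all } j\ge0.
\end{equation}

\subsection{Analysis of a star update}

We use the following form of the standard uncrossing inequality.

\begin{lemma}\label{lem:cut}
If $A\cup C$ is connected and $\partial C\le2$, then $\partial(A\cup C)\le\max(\partial A,2)$.
\end{lemma}

\begin{proof}
This is clear if one set contains the other. Otherwise, by connectivity, each of the two sets has a leaving edge that stays inside $A\cup C$. Hence $\partial(A\cup C)\le(\partial A-1)+(\partial C-1)\le\partial A$.
\end{proof}

\begin{lemma}\label{lem:star-cost}
A star update that splits or builds a tree on $m$ vertices ends within $\log_{6/5}m+1$ steps, and each step takes $O(1)$ time.
\end{lemma}

\begin{proof}
Above level $\log_{6/5}m$, the records of these vertices are blank in both contractions. This bounds the number of steps. It remains to show that $|D_i|=O(1)$.

Let $H$ be the forest with the star's edges and $G$ the forest without them. Call an old cluster \emph{lost} if the update unflags its cell, and call the clusters that the update forms \emph{fresh}. By induction on the round, all other clusters are the same in both contractions.

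Grow a set $W$, starting from $D_0$. For each round in turn, add its lost clusters one at a time, and then its fresh clusters. Let $W_i$ be the set before round $i$, and $W_i^+$ the set after the lost clusters of round $i$ have been added. Say that a vertex is \emph{near} a set if it is in the set or adjacent to it in $H$.

\emph{(a) Every vertex of $D_i$ is near $W_i$.}
The level-$i$ record of $v$ is determined by the edges at $v$ and by the clusters formed before round $i$ that contain $v$ or a neighbor of $v$. If $v$ is not near $W_i$, none of these edges is updated and none of these clusters is lost or fresh.

\emph{(b) In round $i$, representatives of lost clusters are near $W_i$, and those of fresh clusters are near $W_i^+$.}
For representatives in $D_i$, which include those of all lost clusters, this follows from (a). Suppose $v\notin D_i$ forms a fresh cluster. In the old contraction, $v$ had the same neighbors and was not flagged, so by maximality one of these neighbors $u$ was flagged. Since $v$ is flagged now, $C(u)$ is lost, and $v$ is one of its boundary vertices.

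\emph{(c) At all times $\partial W\le b$ in both $G$ and $H$, where $b=t(t+1)$.}
By (b), $W$ is always connected in $H$. So it lies in the at most $t+1$ trees of $G$ that meet $D_0$, and its intersection with each such tree $T$ is connected. Initially $W\cap T$ is a single vertex, with at most $t$ leaving edges in $T$. For a cluster $C$ of either contraction, at most two edges of $T$ leave $C\cap T$. By Lemma~\ref{lem:cut} applied in $T$, the set $W\cap T$ therefore never has more than $t$ leaving edges. Finally, the star's edges lie inside $W$.

Now fix either contraction, and let $a_i$ be the number of vertices of $W_i$ alive in it at level $i$. A vertex outside $W_i$ is alive at level $i$ in both contractions or in neither. If it is alive and joins $W$ in round $i$, it must be the representative of the added cluster. By (b) and (c), there are at most $2b$ such vertices. Lemma~\ref{lem:shrink} applied to $W_{i+1}$ gives
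\[
a_{i+1}\le\tfrac56(a_i+2b)+\tfrac b3=\tfrac56a_i+2b.
\]
Since $a_0\le t+1$, we get $a_i\le12b$ for all $i$. Every vertex of $D_i$ is alive at level $i$ in one of the two contractions and is near $W_i$. Hence $|D_i|\le 12b+12b+b$.
\end{proof}

\subsection{Analysis of a batch update}

The work bound we need is $O(kr)$. Note that $L=O(kr)$, since $(1+n/k)^k\ge1+n$. By~\eqref{eq:top} there are at most $3k$ terminals. Each endpoint has at most $r$ ancestors of level less than $r$, counting itself, so $|Y|\le2kr+k$.

\begin{lemma}\label{lem:skeleton}
The skeletons can be built in $O(kr)$ work and $O(\log n)$ span, without concurrent writes.
\end{lemma}

\begin{proof}
We first mark the ancestors of the endpoints. Start a walker at each endpoint. At time $i=0,\dots,L$, one walker at each occupied vertex $v$ of level $i$ marks $v$ and moves to its parent, or reports $v$ if it is a root. The other walkers at $v$ stop. The chosen walker is the one that started at $v$, if there is one, and otherwise the one from the first marked child. At most $(t+1)|V_i|$ walkers are active at time $i$.

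To avoid paying for stopped walkers we keep them in blocks, as in~\cite{AB23}. Use blocks of $L$ walkers, and pack each block at the times $r+1,r+2,r+4,r+8,\dots$. Forking over the blocks costs $O(k+L)$ in total. By~\eqref{eq:top}, the work inside the blocks is $O\bigl(kr+\sum_j2^j(5/6)^{2^j}k\bigr)=O(kr)$. The span is $O(L+\log^2L)$.

Next, recurse from the reported roots into all children that are marked or have level at least $r$. This visits exactly $Y$. One pass counts subtree sizes, and after a prefix sum over the roots, a second pass writes $Y$ into an array. Each child $C(c)$ with $c\notin Y$ and two boundary vertices writes its skeleton edge at both of them, in the slots where their level-$(\ell(c)+1)$ records list it. Copying the edges of $F$ inside $Y$ completes $K$, and editing a copy gives $K'$.
\end{proof}

\myparagraph{Putting it all together}
We can now add up the cost of Algorithm~\ref{alg:batch}.

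\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness and balance follow from Lemmas~\ref{lem:pipeline} and~\ref{lem:shrink}. By Lemma~\ref{lem:skeleton}, Fact~\ref{fact:euler} and a prefix sum, we obtain the skeletons and the parts of all their vertices in $O(kr)$ work and $O(\log n)$ span.

The labels are distinct numbers in $[1,6k]$, so at most $6k/2^j$ vertices have rank $j$. Each vertex of $Z$ can therefore find its rank by trying $j=0,1,\dots$, in $O(k)$ total work and $O(\log n)$ span. It then writes its star update into position $\lambda(v)$ of an array. The updates of wave $w$ are reached by forking over the multiples of $2^{\lfloor w/2\rfloor}$.

Next we bound the length of each update. Consider only vertices of touched trees. A tree of $G_0$ is either a single vertex of $Z$ or contains no terminal. In the second case it lies in a cluster formed before round $r$, so it has at most $(t+1)^r$ vertices. A tree of $G_{w+1}$ is made of at most $t+1$ trees of $G_w$, and so has at most $(t+1)^{r+w+1}$ vertices. The same holds for $G'_{w+1}$. By Lemma~\ref{lem:star-cost}, wave $w$ ends within $(r+w+1)\log_{6/5}(t+1)+1$ constant-time steps, and we run it for that long.

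There are $O(\log 2k)$ waves, so each pipeline lasts $O(r+\log 2k)=O(\log n)$ time units. In each unit we fork over the waves, and every running wave forks over its array positions. This takes constant span. Forking over the waves costs $O((r+\log 2k)\log 2k)=O(kr)$ work in total, and the waves themselves cost
\[
\sum_{w\ge0}\frac{6k}{2^{\lfloor w/2\rfloor}}\cdot O(r+w+1)=O(kr)=O\bigl(k\log(1+n/k)\bigr).
\]
Rereading the logs takes no more work or span than writing them.
\end{proof}

\section{Conclusion}

A batch of updates to an RC-Tree can be executed as a pipeline of sequential updates that never interfere. Symmetry is broken by numbering two static skeletons, so no level needs a parallel independent set computation. This gives the deterministic work bound of Anderson and Blelloch with $O(\log n)$ span.

Like theirs, our span bound counts a multiway fork as one step, and our forests have bounded degree. We leave open whether the same deterministic bounds hold in the binary-forking model, or for forests of unbounded degree.

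\begin{thebibliography}{99}

\bibitem{ADKP89} K.~Abrahamson, N.~Dadoun, D.~G. Kirkpatrick, and T.~Przytycka. A simple parallel tree contraction algorithm. \emph{J. Algorithms}, 10(2), 1989.

\bibitem{AABDW20} U.~A. Acar, D.~Anderson, G.~E. Blelloch, L.~Dhulipala, and S.~Westrick. Parallel batch-dynamic trees via change propagation. In \emph{ESA}, 2020.

\bibitem{ABHVW04} U.~A. Acar, G.~E. Blelloch, R.~Harper, J.~L. Vittes, and S.~L.~M. Woo. Dynamizing static algorithms, with applications to dynamic trees and history independence. In \emph{SODA}, 2004.

\bibitem{AB23} D.~Anderson and G.~E. Blelloch. Deterministic and work-efficient parallel batch-dynamic trees in low span. arXiv:2306.08786, 2023. A conference version appeared in \emph{SPAA}, 2024. Our comparisons are with the arXiv text.

\bibitem{ABT20} D.~Anderson, G.~E. Blelloch, and K.~Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding-window model. In \emph{SPAA}, 2020.

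\bibitem{AM91} R.~J. Anderson and G.~L. Miller. Deterministic parallel list ranking. \emph{Algorithmica}, 6, 1991.

\bibitem{CV88} R.~Cole and U.~Vishkin. Approximate parallel scheduling. Part I: The basic technique with applications to optimal parallel list ranking in logarithmic time. \emph{SIAM J. Comput.}, 17(1), 1988.

\bibitem{DD26} Q.~De Man and L.~Dhulipala. Fast and theoretically-efficient batch-parallel link-cut trees, Euler tour trees, and treaps. In \emph{SPAA}, 2026. arXiv:2609.14746.

\bibitem{DSGD26} Q.~De Man, A.~Sharma, K.~N. Gowda, and L.~Dhulipala. UFO trees: Practical and provably-efficient parallel batch-dynamic trees. In \emph{PPoPP}, 2026. arXiv:2601.10706.

\bibitem{Fre85} G.~N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. \emph{SIAM J. Comput.}, 14(4), 1985.

\bibitem{IBAB25} H.~Ikram, A.~Brady, D.~Anderson, and G.~E. Blelloch. Parallel batch queries on dynamic trees: Algorithms and experiments. arXiv:2506.16477, 2025.

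\bibitem{KD88} S.~R. Kosaraju and A.~L. Delcher. Optimal parallel evaluation of tree-structured computations by raking. In \emph{AWOC}, 1988.

\bibitem{MR85} G.~L. Miller and J.~H. Reif. Parallel tree contraction and its application. In \emph{FOCS}, 1985.

\bibitem{PVW83} W.~Paul, U.~Vishkin, and H.~Wagener. Parallel dictionaries on 2-3 trees. In \emph{ICALP}, 1983.

\bibitem{SV88} B.~Schieber and U.~Vishkin. On finding lowest common ancestors: Simplification and parallelization. \emph{SIAM J. Comput.}, 17(6), 1988.

\bibitem{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.}, 26(3), 1983.

\bibitem{TV85} R.~E. Tarjan and U.~Vishkin. An efficient parallel biconnectivity algorithm. \emph{SIAM J. Comput.}, 14(4), 1985.

\bibitem{TDB19} T.~Tseng, L.~Dhulipala, and G.~E. Blelloch. Batch-parallel Euler tour trees. In \emph{ALENEX}, 2019.

\end{thebibliography}

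\end{document}
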